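# A short proof of the Stein–Weiss inequality with angular integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of D'Ancona and Lucà on fractional integrals with power weights in mixed radial-angular norms, including its endpoint and frequency-localized forms. It rests on one elementary lemma, applied once on the sphere and once on the line. No spherical integral is computed, and we use neither interpolation nor any form of the Young or Hardy–Littlewood–Sobolev inequality. The same lemma settles the critical case with equal radial exponents, which the original argument does not cover. There the stated estimate is true exactly when both angular exponents lie strictly between $1$ and $\infty$.

## 1. The theorem and its history

For $n\ge2$ let

$$T_\gamma\phi(x)=\int_{\mathbb R^n}\frac{\phi(y)}{|x-y|^\gamma}\,dy,\qquad \|\phi\|_{L^p_{|x|}L^{\tilde p}_\theta}=\Big(\int_0^\infty\|\phi(\rho\,\cdot)\|_{L^{\tilde p}(\mathbb S^{n-1})}^p\,\rho^{n-1}d\rho\Big)^{1/p},$$

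with the usual change for $p=\infty$. Primes denote conjugate exponents.

**Theorem.** *Let $n\ge 2$, $1\le p\le q\le\infty$ and $1\le\tilde p\le\tilde q\le\infty$. Assume*

$$\beta<\frac nq,\qquad \alpha<\frac n{p'},\qquad 0<\gamma<n,\qquad \alpha+\beta+\gamma=n+\frac nq-\frac np, \tag{1}$$

$$\alpha+\beta\ge(n-1)\Big(\frac1q-\frac1p+\frac1{\tilde p}-\frac1{\tilde q}\Big). \tag{2}$$

*Then*

$$\big\||x|^{-\beta}T_\gamma\phi\big\|_{L^q_{|x|}L^{\tilde q}_\theta}\le C\,\big\||x|^\alpha\phi\big\|_{L^p_{|x|}L^{\tilde p}_\theta} \tag{3}$$

*in each of the following cases:*

- **(A)** *the inequality (2) is strict;*
- **(B)** $1<p<q<\infty$;
- **(C)** $1<p=q<\infty$ *and* $1<\tilde p<\tilde q<\infty$;
- **(D)** $\hat\phi$ *is supported in an annulus* $c_1R\le|\xi|\le c_2R$, *where* $0<c_1\le c_2$. *Here $C$ is independent of $R>0$.*

*For general $\phi$, estimate (3) is false in the case*

- **(E)** $1<p=q<\infty$, *equality holds in (2), and* $\tilde p=1$ *or* $\tilde q=\infty$.

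### Relation to the original statement

Theorem 1.3 of D'Ancona and Lucà [DL] asserts (3) for $1<p\le q<\infty$, and also in cases (A) and (D). (We follow the arXiv version of [DL].) Cases (A)–(E) exhaust that statement. Indeed, if $1<p=q<\infty$ and equality holds in (2), then

$$(n-1)(1/\tilde p-1/\tilde q)=\alpha+\beta=n-\gamma>0,$$

so we are in (C) or (E).

Thus we prove the theorem of [DL] in every case in which it is true, and disprove it in the rest. One instance of (E) is $n=p=q=2$, $\tilde p=1$, $\tilde q=\infty$, $\gamma=1$, $\alpha=\beta=\frac12$.

The argument in [DL] covers (A), (B) and (D). For $p=q$ it deduces the case $\tilde p<\tilde q$ from the case $\tilde p=\tilde q$. Since the norms increase with the angular exponent, that implication goes the wrong way.

### Previous work

The case $\tilde p=p$, $\tilde q=q$ is due to Stein and Weiss [SW]. The improvement for radial functions is due to Rubin [R]. It was reproved and refined by De Nápoli, Drelichman and Durán [DDD], Duoandikoetxea [D], and Nowak and Stempak [NS].

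The only proof of the radial-angular theorem that I know is that of [DL], also presented in [L]. It needs four ingredients:

1. asymptotics of two spherical integrals, each in three regimes, obtained from Heron's formula;
2. a lift to $SO(n)$, and Young's inequality on that group;
3. the strong and weak Young inequalities on $(0,\infty)$, the latter quoted from interpolation theory;
4. a separate region-by-region analysis for (D).

The unweighted analogue for Cartesian mixed norms was studied by Benedek and Panzone [BP] and Adams and Bagby [AB], and completed by Chen and Sun [CS]. The dichotomy between (C) and (E) is known in that setting. The treatment in [CS] uses the Fefferman–Stein vector-valued maximal inequality, Calderón–Zygmund theory and real interpolation. We use none of these results on fractional integrals.

### What is new

Ingredients 1–3 are replaced by Lemma 1, whose proof is one application of Hölder's inequality. Ingredient 4 becomes Hölder's inequality for series. Cases (C) and (E), which repair the statement and proof in [DL], take a few more lines.

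The proof of (A), (B) and (D) uses only Fubini–Tonelli, Hölder's inequality and its converse, geometric series and, for (D), the Fourier transform of $|x|^{-\gamma}$. Case (C) also uses the scalar Hardy–Littlewood maximal theorem on the line.

Three ideas are borrowed. Logarithmic radial coordinates are the additive form of the multiplicative convolution in [DDD, DL]. The reduction of (D) to a Schwartz kernel is from [DL]. The splitting in Lemma 1 is a pointwise version of the comparison of heights in the layer-cake proof of the Hardy–Littlewood–Sobolev inequality by Lieb and Loss [LL, §4.3]. What makes it work for mixed norms is that we record its outcome at each scale as a term depending only on $f$ plus a term depending only on $g$.

### Notation

Implicit constants depend only on $n$, the exponents, and $c_1,c_2$. The letter $\delta$ always ranges over $\{2^j:j\in\mathbb Z\}$. Put $h(\lambda)=\min(\lambda,1/\lambda)$. Summing two geometric series gives

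$$\sum_\delta h(\delta^d\lambda)^\varepsilon\le \frac{2}{1-2^{-\varepsilon}}\qquad(\lambda>0,\ \varepsilon>0,\ d\ge1). \tag{4}$$

Set

$$a=\frac nq-\beta,\qquad b=\frac n{p'}-\alpha,\qquad \kappa=\frac1{p'}+\frac1q,\qquad\tilde\kappa=\frac1{\tilde p'}+\frac1{\tilde q},\qquad\Gamma=\kappa+(n-1)\tilde\kappa .$$

By (1), $a,b>0$ and $a+b=\gamma$. Condition (2) reads $n\kappa-\gamma\ge(n-1)(\kappa-\tilde\kappa)$. So it says that $\gamma\le\Gamma$, and (A) is the case $\gamma<\Gamma$.

## 2. The lemma

Let $Z$ be $\mathbb R$ (with $d=1$) or $\mathbb S^{n-1}$ (with $d=n-1$). The only property we use is that balls of radius $\delta$ have measure $\lesssim\delta^d$.

**Lemma 1.** *Let $1\le p\le q\le\infty$ and $\kappa=1/p'+1/q$. One can attach numbers $e_\delta(f)\in[0,1]$ to each nonnegative $f\in L^p(Z)$, and numbers $e^*_\delta(g)\in[0,1]$ to each nonnegative $g\in L^{q'}(Z)$, so that*

$$\delta^{-d\kappa}\iint_{|z-w|\le\delta}f(z)g(w)\,dz\,dw\lesssim\big(e_\delta(f)+e_\delta^*(g)\big)\,\|f\|_p\|g\|_{q'}. \tag{5}$$

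*If $1<p<q<\infty$, then moreover $\sum_\delta e_\delta(f)\lesssim1$ and $\sum_\delta e^*_\delta(g)\lesssim1$.*

*Proof.* If $p=q=1$ or $p=q=\infty$, take $e_\delta=e_\delta^*=1$ and use Tonelli's theorem. Otherwise $p,q'<\infty$. To the zero function attach zeros. For nonzero $f,g$, introduce the probability densities $u=f^p/\|f\|_p^p$ and $v=g^{q'}/\|g\|_{q'}^{q'}$, and put

$$e_\delta(f)=\int_{u>0} u\,h(\delta^du)^\varepsilon,\qquad e^*_\delta(g)=\int_{v>0} v\,h(\delta^dv)^\varepsilon,\qquad\varepsilon=\min\Big(\frac1{p'},\frac1q,\frac1p-\frac1q\Big)\ge0 .$$

If $1<p<q<\infty$, then $\varepsilon>0$, and the last assertion follows from (4).

To prove (5), normalize $\|f\|_p=\|g\|_{q'}=1$ and split the integral according to which of $u(z)$ and $v(w)$ is larger. Fix $z$ with $u=u(z)>0$, and let

$$E=\{w:\ |z-w|\le\delta,\ v(w)\le u\}.$$

Then $\int_Eg\lesssim\delta^du^{1/q'}$, because $g\le u^{1/q'}$ on $E$. Also $\int_Eg\lesssim\delta^{d/q}$, by Hölder's inequality. Since $f(z)=u^{1/p}$,

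$$\delta^{-d\kappa}f(z)\int_Eg\ \lesssim\ u\,\min\Big((\delta^du)^{1/p-1/q},\ (\delta^du)^{-1/p'}\Big)\ \le\ u\,h(\delta^du)^\varepsilon .$$

Integrating in $z$ bounds the part where $v(w)\le u(z)$ by $Ce_\delta(f)$. The other part is at most $Ce^*_\delta(g)$, by the symmetry $(f,g,p,q)\mapsto(g,f,q',p')$, which preserves $\kappa$ and $\varepsilon$. ∎

## 3. The lemma applied twice

Identify $\mathbb R^n\setminus\{0\}$ with $\mathbb R\times\mathbb S^{n-1}$ by writing $x=e^t\theta$ and $y=e^s\omega$. Put

$$d\mu(x)=dt\,d\theta=\frac{dx}{|x|^n},\qquad\Delta=\max\big(|t-s|,\,|\theta-\omega|\big).$$

For nonnegative functions $f,g$ on this cylinder let

$$F(s)=\|f(s,\cdot)\|_{\tilde p},\qquad G(t)=\|g(t,\cdot)\|_{\tilde q'},\qquad\|f\|=\|F\|_{L^p(\mathbb R)},\qquad\|g\|_*=\|G\|_{L^{q'}(\mathbb R)},$$

$$\Lambda_\delta(f,g)=\delta^{-\Gamma}\iint_{\Delta\le\delta}f(y)g(x)\,d\mu(y)\,d\mu(x).$$

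**Lemma 2.** *For all $1\le p\le q\le\infty$ and $1\le\tilde p\le\tilde q\le\infty$,*

$$\sup_\delta\Lambda_\delta(f,g)\lesssim\|f\|\,\|g\|_*. \tag{6}$$

*For the exponents in (B) and (C),*

$$\sum_\delta\Lambda_\delta(f,g)\lesssim\|f\|\,\|g\|_*. \tag{7}$$

*Proof.* Lemma 1 on the sphere, with exponents $\tilde p,\tilde q$, gives

$$\Lambda_\delta(f,g)\lesssim\delta^{-\kappa}\iint_{|t-s|\le\delta}F(s)G(t)\,\big[e_\delta(f(s,\cdot))+e_\delta^*(g(t,\cdot))\big]\,ds\,dt. \tag{8}$$

The bracket is measurable, by its explicit formula, and is at most $2$. So Lemma 1 on the line, with exponents $p,q$, gives

$$\Lambda_\delta(f,g)\lesssim\big(e_\delta(F)+e^*_\delta(G)\big)\|f\|\,\|g\|_* .$$

This proves (6), and also (7) in case (B).

In case (C) we use the maximal operator $MF(t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}F$. It is bounded on $L^p(\mathbb R)$ for every $1<p<\infty$ [HL]. Here $\kappa=1$, so (8) gives

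$$\Lambda_\delta(f,g)\lesssim\int F(s)\,MG(s)\,e_\delta(f(s,\cdot))\,ds+\int G(t)\,MF(t)\,e^*_\delta(g(t,\cdot))\,dt .$$

Since $1<\tilde p<\tilde q<\infty$, Lemma 1 lets us sum over $\delta$ under the integrals:

$$\sum_\delta\Lambda_\delta(f,g)\lesssim\int(F\,MG+G\,MF)\lesssim\|F\|_p\|G\|_{p'}.\qquad∎$$

## 4. Proof of the estimate

Let $f(y)=|y|^{\alpha+n/p}|\phi(y)|$. Then $\|f\|$ is the norm on the right of (3), which we may assume finite. The left side of (3) is the norm of $|x|^aT_\gamma\phi$ in $L^q(dt;L^{\tilde q}(d\theta))$. Since $|\phi(y)|\,dy=|y|^bf(y)\,d\mu(y)$,

$$|x|^a|T_\gamma\phi(x)|\le\int K(x,y)f(y)\,d\mu(y),\qquad K(x,y)=\frac{|x|^a|y|^b}{|x-y|^{\gamma}},$$

with equality when $\phi\ge0$. By the converse of Hölder's inequality, the $L^q(dt;L^{\tilde q}(d\theta))$ norm of a function $H\ge0$ is the supremum of $\int Hg\,d\mu$ over $g\ge0$ with $\|g\|_*\le1$. This holds for all exponents in $[1,\infty]$ [BP]. Hence (3) for all $\phi$ is equivalent to

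$$\iint K(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x)\lesssim\|f\|\,\|g\|_*\qquad(f,g\ge0). \tag{9}$$

The identity $|x-y|^2=(|x|-|y|)^2+|x||y||\theta-\omega|^2$ can be written as

$$|x-y|^2=\max(|x|,|y|)^2\Big[(1-e^{-|t-s|})^2+e^{-|t-s|}|\theta-\omega|^2\Big].$$

The bracket is comparable to $\Delta^2$ if $|t-s|\le1$, and to $1$ otherwise. Therefore

$$|x-y|\simeq\max(|x|,|y|)\,\min(\Delta,1). \tag{10}$$

Let $c=\min(a,b)>0$. We have $|x|^a|y|^b\le\max(|x|,|y|)^\gamma e^{-c|t-s|}$ and $\Delta\le|t-s|+2$, so

$$K\lesssim e^{-c\Delta}\min(\Delta,1)^{-\gamma}.$$

The contribution of the shell $\delta/2<\Delta\le\delta$ to the left side of (9) is therefore at most a constant times

$$m_\delta\,\Lambda_\delta(f,g),\qquad\text{where}\quad m_\delta=\begin{cases}\delta^{\Gamma-\gamma},&\delta\le1,\\ \delta^\Gamma e^{-c\delta/2},&\delta>1.\end{cases} \tag{11}$$

**Case (A).** Here $\gamma<\Gamma$, so $\sum_\delta m_\delta<\infty$, and (9) follows from (6).

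**Cases (B) and (C).** Here $\gamma\le\Gamma$, so $\sup_\delta m_\delta<\infty$, and (9) follows from (7).

**Case (D).** By (1), both sides of (3) scale alike under dilations, so we may take $R=1$. Fix $\eta$ with $\hat\eta\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ near the annulus. Then $\phi=\eta*\phi$, and so

$$T_\gamma\phi=(T_\gamma\eta)*\phi .$$

Fubini's theorem applies here because $T_\gamma|\eta|(z)\lesssim(1+|z|)^{-\gamma}$, while Hölder's inequality and $0<b<\gamma$ give

$$\int(1+|y|)^{-\gamma}|\phi|\,dy=\int|y|^b(1+|y|)^{-\gamma}f\,d\mu\lesssim\|f\|.$$

The Fourier transform of $T_\gamma\eta$ is a constant times $|\xi|^{\gamma-n}\hat\eta$. Thus $T_\gamma\eta$ is a Schwartz function, and

$$|T_\gamma\eta(z)|\lesssim(1+|z|)^{-2\gamma}\le|z|^{-\gamma}h(|z|)^\gamma .$$

It therefore suffices to prove (9) with the extra factor $h(|x-y|)^\gamma\le1$ in the kernel.

The shells with $\delta>1$ are summable by (6) and (11). On a shell with $\delta\le1$, (10) gives $|x-y|\simeq\delta|x|\simeq\delta|y|$. By (6) and (11) again, that shell contributes at most $C\|f_\delta\|\,\|g_\delta\|_*$, where

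$$f_\delta(y)=h(\delta|y|)^{\gamma/2}f(y),\qquad g_\delta(x)=h(\delta|x|)^{\gamma/2}g(x).$$

The sequence $(\|f_\delta\|)_\delta$ has $\ell^p$ norm $\lesssim\|f\|$. For $p=\infty$ this is clear, and for $p<\infty$ it follows from (4):

$$\sum_\delta\|f_\delta\|^p=\int F(s)^p\sum_\delta h(\delta e^s)^{p\gamma/2}\,ds\lesssim\|f\|^p .$$

Likewise $(\|g_\delta\|_*)_\delta$ has norm $\lesssim\|g\|_*$ in $\ell^{q'}$, and hence in $\ell^{p'}$, since $q'\le p'$. Hölder's inequality gives $\sum_\delta\|f_\delta\|\,\|g_\delta\|_*\lesssim\|f\|\,\|g\|_*$. This completes the proof of (A)–(D). ∎

## 5. The counterexample in case (E)

Inequality (9) and conditions (1), (2) are invariant under

$$(p,q,\tilde p,\tilde q,\alpha,\beta)\mapsto(q',p',\tilde q',\tilde p',\beta,\alpha).$$

So we may assume $\tilde p=1$. Then $\gamma=\Gamma=1+(n-1)/\tilde q$.

Fix $\omega_0\in\mathbb S^{n-1}$. For $0<r<1$ let $\phi_r$ be $r^{1-n}$ times the indicator function of

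$$\{\rho\omega:\ 1\le\rho\le3,\ |\omega-\omega_0|\le r\}.$$

The norm on the right of (3) is bounded uniformly in $r$.

Let $1\le\rho\le2$, and let $y=(\rho+\tau)\omega$ with $0\le\tau\le1$ and $|\omega-\omega_0|\le r$. Then $|\rho\theta-y|\le\tau+2(|\theta-\omega_0|+r)$. Integrating over these $y$ gives

$$T_\gamma\phi_r(\rho\theta)\gtrsim\int_0^1\frac{d\tau}{(\tau+|\theta-\omega_0|+r)^{\gamma}}\qquad(1\le\rho\le2).$$

As $r\downarrow0$, the right side increases to a function of $\theta$ alone. Near $\omega_0$ this function is $\gtrsim|\theta-\omega_0|^{-(n-1)/\tilde q}$ if $\tilde q<\infty$, and $\gtrsim\log(1/|\theta-\omega_0|)$ if $\tilde q=\infty$. In neither case is it in $L^{\tilde q}(\mathbb S^{n-1})$. By monotone convergence, the left side of (3) tends to infinity. ∎

## 6. Two remarks

**The norm for $q=\infty$.** In [DL] this norm is defined by a supremum over $\rho$ rather than an essential supremum. The result is the same. The majorants we estimated, $T_\gamma|\phi|$ and $|T_\gamma\eta|*|\phi|$, are lower semicontinuous by Fatou's lemma. So are their angular norms as functions of $\rho$, and for such functions the two suprema agree.

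**Nonhomogeneous kernels.** For any $\nu>\gamma$,

$$(1+|z|)^{-\nu}\le|z|^{-\gamma}h(|z|)^{\min(\gamma,\,\nu-\gamma)}.$$

The shell summation in case (D) works with any positive power of $h$, and it does not use $\gamma<n$. So it also proves the estimate for the kernels $(1+|z|^2)^{-\nu/2}$ in [DL, Corollary 1.4].
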